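\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\qed}{\hfill$\blacksquare$\medskip}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lemma}[tm]{Lemma}
\newtheorem{defin}[tm]{Definition}
\newtheorem{pp}[tm]{Proposition}
\newtheorem{cor}[tm]{Corollary}

\title{Fermat-type equations of signature $(r,r,p)$ for every $r$\\ via quadratic characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every prime $r\geq 5$ we give an explicit condition on $C$, in terms of Jacobi symbols, under which $x^r+y^r=Cz^p$ has no non-trivial primitive solutions with $r\nmid x+y$ once $p$ is large. For a positive proportion of the primes $r$ we also exclude the solutions with $r\mid x+y$. The method shows that, for large $p$, a $p$-th power value of $(x^r+y^r)/(x+y)$ is subject to the same quadratic residue conditions as a square. It uses two Frey curves over $\Q(\zeta_r)^+$ and the $2$-adic representations of the newforms that they produce. No newform is computed and nothing is assumed about class numbers.
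\end{abstract}

\section{Introduction}

The modular method, which grew out of the proof of Fermat's Last Theorem, is the main tool for studying $Ax^p+By^q=Cz^r$ when an exponent varies. For fixed coefficients and exponents with $1/p+1/q+1/r<1$, finiteness of the set of coprime solutions is a theorem of Darmon and Granville \cite{DG}. With a varying exponent the method leads to a finite list of newforms, which must then be discarded. This last step is usually a computation, and so it is hard to carry out for infinitely many signatures at once.

The signatures $(r,r,p)$ illustrate the difficulty. Dieulefait and Freitas \cite{DF} treated the first case of $x^{13}+y^{13}=d\gamma z^p$, where $d\in\{3,5,7,11\}$ and $\gamma$ has no prime factor $\equiv 1\pmod{13}$, using tables of Hilbert newforms over $\Q(\sqrt{13})$. Freitas \cite{Fr1} constructed Frey curves for all $r\geq7$, and complete results for some small $r$ followed, for instance in \cite{BCDF1}. Mocanu \cite{Mo} excluded solutions of $x^r+y^r=z^p$ with $z$ even for many $r<150$. Freitas and Najman \cite{FN} dealt with solutions for which $2$ or $r$ divides $x+y$, for a set of exponents of positive density.

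Two recent papers are closest to ours. Freitas \cite{Fr2} proves that for each $r\geq 11$ there are infinitely many $C$ for which $x^r+y^r=Cz^p$ has no non-trivial primitive solutions with $p$ large. These $C$ must be divisible by all the primes in a set which is defined through the newforms and is not explicit. Billerey, Chen, Dieulefait and Freitas \cite{BCDF2} exclude, for large $p$, the solutions of $x^r+y^r=z^p$ with $z$ an odd multiple of $r$, for $250$ primes $r<3000$.

Here we fix an arbitrary prime $r\geq 5$ and an integer $C\neq 0$, and we consider
\begin{equation}\label{eq}
x^r+y^r=Cz^p .
\end{equation}
An integer solution $(a,b,c)$ is \textit{primitive} if $\gcd(a,b)=1$, and \textit{non-trivial} if $abc\neq 0$.

\begin{defin}
A primitive solution belongs to the first case if $r\nmid a+b$, and to the second case if $r\mid a+b$. We put $e=0$ in the first case and $e=1$ in the second.
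\end{defin}

For $r\nmid C$ this is the convention of \cite{DF}; the names are interchanged in \cite{BCDF2}. Our condition on $C$ is the following. The \textit{order} of a prime $q\neq r$ always means its multiplicative order modulo $r$.

\begin{defin}
Let $S(C)$ consist of the primes $\ell\equiv 1\pmod r$ that divide $C$, together with $2$ if $2$ has odd order. An odd integer $d>0$ prime to $r$ is called adapted if all its prime factors have even order and
$$\leg{r}{d}=-1,\qquad \leg{\ell}{d}=1\quad\mbox{for all }\ell\in S(C).$$
\end{defin}

The plan is as follows. We attach two Frey curves to a solution and lower their levels modulo $p$. We do not try to identify the resulting newforms. Instead we look at their $2$-adic representations modulo $4$. The first newform yields a global quadratic character that governs the residue symbols of a quadratic factor of $a^r+b^r$. The second newform bounds the ramification of that character. Taking norms to $\Q$ then contradicts the existence of an adapted integer. This gives our main theorem.

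\begin{tm}\label{main}
Let $r\geq5$ be a prime and $C\neq0$ an integer. The following hold for every prime $p$ larger than a constant depending on $r$ and $C$.
\begin{itemize}
\item[(I)] If $C$ has an adapted divisor, then (\ref{eq}) has no non-trivial primitive first case solutions.
\item[(II)] If there is an adapted prime $q\nmid C$ with $q-1\mid r-1$, then (\ref{eq}) has no non-trivial primitive second case solutions.
\item[(III)] If $C$ has an adapted divisor and $k$ is the largest power of $2$ dividing $r-1$, then $x^{kr}+y^{kr}=Cz^p$ has no non-trivial primitive solutions.
\end{itemize}
\end{tm}

For example, let $\gamma\neq 0$ have no prime factor $\equiv1\pmod r$.
\begin{itemize}
\item For every $r$, part (I) applies to $C=d\gamma$ whenever $d\equiv 1\pmod 8$ is a prime and a non-residue modulo $r$.
\item If $r\equiv5\pmod 8$, then $d$ may be any odd prime non-residue. For $r=13$ this explains the values $d=5,7,11$ in \cite{DF}.
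\item If $r\equiv 5\pmod{24}$, then $q=3$ is adapted. So $x^r+y^r=d\gamma z^p$ has no non-trivial primitive solutions at all for large $p$, if $d$ is an odd prime non-residue and $3\nmid d\gamma$. For the same $r$, part (II) with $C=1$ excludes the solutions of $x^r+y^r=z^p$ with $r\mid z$.
\end{itemize}
The theorem also allows $C$ to have prime factors $\equiv1\pmod r$, which are excluded in \cite{DF} and \cite{Fr2}.

Write $\phi(x,y)=(x^r+y^r)/(x+y)$. For a smaller set of primes $d$ the bound on $p$ does not depend on $\gamma$, and we can treat all exponents together.

\begin{tm}\label{unif}
Let $r\geq 5$ be a prime, and let $d\equiv1\pmod 8$ be a prime which is a primitive root modulo $r$. Only finitely many pairs of coprime integers $(a,b)$ with $d\mid a+b$ make $\phi(a,b)$ a perfect power. Consequently, for all but finitely many $\gamma$ without prime factors $\equiv 1\pmod r$, the equation $x^r+y^r=d\gamma z^n$ has no primitive first case solutions for any $n\geq2$.
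\end{tm}

Theorem \ref{main} is a consequence of the next statement, which puts no condition on $C$.

\begin{tm}\label{squares}
Let $T$ be a finite set of odd primes of even order. Let $(a,b,c)$ be a non-trivial primitive solution of (\ref{eq}), where the prime $p$ is larger than a constant depending on $r$, $C$ and $T$. Then there is a product $m$ of distinct primes of $S(C)$, possibly empty, such that
$$\leg{\phi(a,b)}{q}=\leg{r^e m}{q}\qquad\mbox{for all }q\in T.$$
\end{tm}

If the exponent were even, $\phi(a,b)$ would equal $r^em$ times a square and there would be nothing to prove. Jacobi symbols of $\phi$ were used in that situation by Terjanian \cite{Te}, for the first case of Fermat's equation with even exponent. Theorem \ref{squares} carries such obstructions over to large odd exponents.

Several ingredients have precedents. Our curves are instances of the usual Frey curve of signature $(p,p,2)$ (see \cite{BS}), built from quadratic factors of $x^r+y^r$ as in \cite{DF,Fr1}. The passage from congruences to equalities of traces is a standard argument of Mazur and Kraus (see \cite{FS}). A change from $p$ to another coefficient prime occurs in \cite{BCDF2}, and traces at the primes that are inert in $\Q(\zeta_r)/\Q(\zeta_r)^+$ are compared in \cite{Fr2}.

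We fall short of a full solution of (\ref{eq}) for large $p$. Part (II) applies only to certain $r\equiv1\pmod4$, part (I) says nothing about $C=1$, and we give no numerical bound for $p$.

Sections 2 to 4 set up the modular method. In Section 5 we prove Theorem \ref{unif}, which needs only one curve, and then Theorems \ref{squares} and \ref{main}.

\section{Factoring the equation}

Let $\zeta$ be a primitive $r$-th root of unity, $L=\Q(\zeta)$, and let $K$ be the maximal real subfield of $L$. Denote by $\rr$ the prime of $K$ above $r$ and by $\sigma$ the automorphism $\zeta\mapsto\zeta^2$. We call a prime $\q\neq\rr$ of $K$ \textit{inert} if it remains prime in $L$. This happens exactly when the rational prime below it has even order. Put
$$\theta_k=\zeta^k+\zeta^{-k},\qquad \pi=2-\theta_1,\qquad u=\theta_{(r+1)/2},\qquad \eta=1+\theta_1 .$$
Then $u$ and $\eta$ are units, $u^2=2+\theta_1$ and $2-\theta_2=u^2\pi$. The element $\pi$ is a totally positive generator of $\rr$, its norm is $r$, and $L=K(\sqrt{-\pi})$.

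Let $a,b$ be coprime integers, and define $e$ as in the introduction. For $1\leq k\leq (r-1)/2$ set
\begin{equation}\label{fk}
f_k=a^2+\theta_k ab+b^2=(a+b)^2-(2-\theta_k)ab .
\end{equation}
We have $f_2=\sigma(f_1)$ and $\phi(a,b)=\prod_k f_k=N_{K/\Q}(f_1)>0$. The following facts are classical; compare \cite[Section 2]{DF}.

\begin{pp}\label{fact}
\begin{itemize}
\item[(i)] A prime $\q\neq\rr$ of $K$ divides at most one of the numbers $a+b,f_1,\dots,f_{(r-1)/2}$. If it divides some $f_k$, it lies above a prime $q\equiv1\pmod r$.
\item[(ii)] $v_\rr(f_k)=e$ for all $k$, and $v_r(\phi(a,b))=e$.
\item[(iii)] If a prime $q$ divides $a+b$, then modulo $q$
$$f_1\equiv\pi a^2,\qquad f_2\equiv \pi u^2a^2,\qquad \phi(a,b)\equiv ra^{r-1}.$$
\end{itemize}
\end{pp}
\textbf{Proof:} We have $f_k=(a+\zeta^kb)(a+\zeta^{-k}b)$. Suppose that a prime $\mathfrak Q$ of $L$ above $q\neq r$ divides $a+\zeta^jb$. Then $q\nmid b$ and $\zeta^j\equiv-a/b\pmod{\mathfrak Q}$. This congruence determines $j$ modulo $r$. If $j\not\equiv0$, it also provides an element of order $r$ in $\F_q^*$. This proves (i). Parts (ii) and (iii) follow from (\ref{fk}), taking norms for the assertions about $\phi$.\qed

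\begin{cor}\label{vals}
Let $(a,b,c)$ be a non-trivial primitive solution of (\ref{eq}), and let $\q$ be a prime of $K$ above $q\neq r$.
\begin{itemize}
\item[(i)] If $q\nmid C$, then $p$ divides $v_\q(a+b)$ and every $v_\q(f_k)$.
\item[(ii)] If $q\not\equiv 1\pmod r$, then $\q$ divides no $f_k$, and $v_\q(a+b)=v_q(C)+p\,v_q(c)$.
\end{itemize}
\end{cor}
\textbf{Proof:} The prime $q$ is unramified in $K$. Apply Proposition \ref{fact}(i) to the equality $(a+b)\prod_k f_k=Cc^p$.\qed

\section{Two Frey curves}

Given $w,A,B\in\mathcal O_K$ with $w^2=A+B$ and $AB\neq0$, consider the elliptic curve
\begin{equation}\label{model}
Y^2=X^3+2wX^2+AX,\qquad \Delta=2^6A^2B,\qquad c_4=2^4(A+4B).
\end{equation}
Expanding (\ref{fk}) gives the identities
$$4f_1=u^2(a+b)^2+\pi(a-b)^2,\qquad u^2f_1-f_2=\eta(a+b)^2 .$$
For coprime $a,b$ with $a+b\neq 0$ they provide two curves of the form (\ref{model}) over $K$:
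$$\begin{array}{llll}
E(a,b):\quad & w=\pi(a-b),\quad & A=4\pi f_1,\quad & B=-\pi u^2(a+b)^2;\\[3pt]
F(a,b): & w=\eta(a+b), & A=\eta u^2f_1, & B=-\eta f_2 .
\end{array}$$
We abbreviate them to $E$ and $F$. Let $G_K$ be the absolute Galois group of $K$. Fix an element $\tau$ of an inertia group at $\rr$ whose image topologically generates the tame inertia group.

\begin{pp}\label{red}
\begin{itemize}
\item[(i)] At a prime $\q\nmid 2r$ the given models of $E$ and $F$ are minimal and semistable. The reduction of $E$ is multiplicative exactly when $\q\mid(a+b)f_1$, and that of $F$ exactly when $\q\mid f_1f_2$.
\item[(ii)] If $e=0$, then $F$ has good reduction at $\rr$.
\item[(iii)] If $e=1$ and $p\nmid 6r$, then $\tau$ acts on $F[p]$ with characteristic polynomial $X^2+1$.
\end{itemize}
\end{pp}
\textbf{Proof:} By Proposition \ref{fact}(i), for either curve a prime $\q\nmid2r$ divides at most one of $A$ and $B$. So if it divides $\Delta$, it does not divide $c_4$. This gives (i).

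For $F$ we have $v_\rr(A)=v_\rr(B)=e$, which gives (ii). If $e=1$, then $v_\rr(\Delta)=3$ and $v_\rr(c_4)\geq1$, so the reduction is potentially good. As $r\geq 5$, inertia acts on $F[p]$ through a tame cyclic group of order $12/\gcd(12,3)=4$; see \cite[\S5.6]{Se}. An element of order $4$ in $\mathrm{SL}_2(\F_p)$ has characteristic polynomial $X^2+1$.\qed

We write quadratic characters additively. For $s\in K^*$, let $[s]:G_K\to\F_2$ be the character that cuts out $K(\sqrt s)$. If $\q\nmid2$ and $v_\q(s)$ is even, put $[s]_\q=[s](\Frob_\q)$. When $s$ is a unit at $\q$, this is $0$ if $s$ is a square modulo $\q$ and $1$ otherwise. Note also that
\begin{equation}\label{tame}
[s](\tau)\equiv v_\rr(s)\pmod 2 .
\end{equation}

\begin{pp}\label{count}
If $\q\nmid 2AB$, then the number of points of the curve (\ref{model}) over the residue field $\F_\q$ is congruent to $2[A]_\q[B]_\q$ modulo $4$.
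\end{pp}
\textbf{Proof:} The number is even because of the point $(0,0)$. If $B$ is a square, all the $2$-torsion is rational. If $A$ is a square, the same is true for the isogenous curve $Y^2=X^3-4wX^2+4BX$, which has equally many points. In both cases the number is divisible by $4$.

Suppose that neither is a square. Then $(0,0)$ is the only rational point of order $2$. A point $P$ with $2P=(0,0)$ satisfies $X(P)^2=A$, so it is not rational. Hence the number is not divisible by $4$.\qed

\section{The Galois representations of $E$ and $F$}

For an elliptic curve $\W/K$, let $\bar\rho_{\W,p}$ be the representation of $G_K$ on $\W[p]$. The purpose of this section is to replace an infinite sequence of Frey curves by a single $2$-adic representation.

\subsection{Modularity and irreducibility}

The field $K$ is totally real and abelian, and $3$ is unramified in it. Thus the following two results apply. The first one extends the modularity theorem of \cite{DF}.

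\begin{tm}[{\cite[Theorem 6.3]{Fr1}}]\label{mod}
An elliptic curve over $K$ that is semistable at the primes above $3$ is modular.
\end{tm}

\begin{tm}[{\cite[Theorem 6]{FS}}]\label{irr}
There is a constant $c_K$ such that $\bar\rho_{\W,p}$ is irreducible whenever $p>c_K$ and $\W/K$ is semistable at the primes above $p$.
\end{tm}

\subsection{Lowering the level}

All newforms below are cuspidal Hilbert newforms over $K$, of parallel weight $2$ and trivial character. We use the work of Fujiwara, Jarvis and Rajaei in the following form.

\begin{tm}[{\cite[Theorem 7]{FS}}]\label{low}
Let $p>r$ be a prime and $\W/K$ a modular elliptic curve with $\bar\rho_{\W,p}$ irreducible. Write $\Delta_\q$ for its minimal discriminant at $\q$. Assume that for every $\q\mid p$ the curve is semistable at $\q$ and $p\mid v_\q(\Delta_\q)$. Let $\N_p(\W)$ be the conductor of $\W$ divided by the product of the multiplicative primes $\q$ with $p\mid v_\q(\Delta_\q)$. Then $\bar\rho_{\W,p}\cong\bar\rho_{g,\mathfrak P}$ for a newform $g$ of level $\N_p(\W)$ and a prime $\mathfrak P\mid p$ of its coefficient field.
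\end{tm}

We also need two standard facts about a newform $g$. Its eigenvalues satisfy $|a_\q(g)|\leq2\sqrt{N\q}$; see \cite{Bl}. Its $\lambda$-adic representations have cyclotomic determinant and satisfy local-global compatibility at every prime whose residue characteristic differs from that of $\lambda$; see \cite{Ca,Ta}.

\begin{pp}\label{limit}
Let $\W_n$ be elliptic curves over $K$ that are semistable outside $2r$, and let $p_n\to\infty$ be primes. Suppose that $p_n$ divides the valuation of the minimal discriminant of $\W_n$ at every prime outside a fixed finite set. After passing to a subsequence, $\N=\N_{p_n}(\W_n)$ is independent of $n$, and there is a continuous representation $\rho:G_K\to\GL_2(\Z_2)$ with the following properties.
\begin{itemize}
\item[(i)] It has cyclotomic determinant and is unramified outside $2\N$.
\item[(ii)] Let $\q\nmid2r\N$. For all $n$ large in terms of $\q$, the curve $\W_n$ has good reduction at $\q$ and
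$$\#\W_n(\F_\q)=\det(1-\rho(\Frob_\q)).$$
\item[(iii)] If $\q\nmid 2$ divides $\N$ exactly once, then $\det(1-\rho(h))\equiv0\pmod4$ for every $h$ in a decomposition group at $\q$.
\item[(iv)] If $\tau$ has characteristic polynomial $X^2+1$ on every $\W_n[p_n]$, then $\det(1-\rho(\tau))=2$.
\end{itemize}
\end{pp}
\textbf{Proof:} For large $n$, Theorems \ref{mod}, \ref{irr} and \ref{low} apply. The levels $\N_{p_n}(\W_n)$ are supported on a fixed finite set, and conductor exponents of elliptic curves over $K$ are bounded. So only finitely many newforms occur. We pass to a subsequence with a single newform $g$, and call $\mathfrak P_n\mid p_n$ the primes of congruence. A non-zero algebraic integer is divisible by $\mathfrak P_n$ for only finitely many $n$.

Fix $\q\nmid2r\N$ and take $n$ large. If $\W_n$ is multiplicative at $\q$, then $\mathfrak P_n$ divides $a_\q(g)^2-(N\q+1)^2$, which is non-zero. Thus this happens only finitely often. If $\W_n$ has good reduction, then $\mathfrak P_n$ divides $a_\q(g)-a_\q(\W_n)$. By the Hasse bound this difference lies in a finite set, so it vanishes for large $n$.

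In particular these eigenvalues are rational integers, and a $2$-adic representation attached to $g$ has its traces in $\Q_2$. A complex conjugation has the distinct eigenvalues $1$ and $-1$, so the representation can be realized over $\Q_2$. We let $\rho$ be its action on a stable lattice. Parts (i) and (ii) follow.

In (iii), the local component of $g$ at $\q$ is a twist of the Steinberg representation by an unramified character of order at most $2$. Hence the eigenvalues of $\rho(h)$ are $\pm1$ and $\pm\det\rho(h)$. Both belong to $\Z_2^*=1+2\Z_2$, which gives the congruence.

For (iv), the characteristic polynomial of $\tau$ in the $\lambda$-adic representation of $g$ has algebraic integer coefficients and is independent of $\lambda\nmid r$. It is congruent to $X^2+1$ modulo infinitely many $\mathfrak P_n$, so it equals $X^2+1$.\qed

\section{Eliminating newforms by quadratic characters}

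Suppose that the curves $\W_n$ in Proposition \ref{limit} are of the form (\ref{model}). By part (ii) and the Chebotarev density theorem, $\det(1-\rho(h))$ is even for all $h\in G_K$. We may therefore define a locally constant class function
$$\nu:G_K\to\F_2,\qquad \nu(h)=\tfrac12\det(1-\rho(h))\bmod 2 .$$
It vanishes on every $h$ for which $\rho(h)$ has the eigenvalue $1$, and in particular on complex conjugations. This function is all that we retain of the newform.

\begin{lemma}\label{prod}
There are characters $\chi,\chi':G_K\to\F_2$, factoring through $\rho$, such that $\nu(h)=\chi(h)\chi'(h)$ for all $h$, and $\chi\cup\chi'=0$ in $H^2(G_K,\F_2)$.
\end{lemma}
\textbf{Proof:} Every element of the image of $\rho$ in $\GL_2(\F_2)$ has the eigenvalue $1$. This image has no element of order $3$, so its order is at most $2$. In a suitable basis we can thus write
$$\rho(h)=\begin{pmatrix}1+2x(h)&y(h)\\2z(h)&1+2t(h)\end{pmatrix}$$
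with $x,y,z,t$ taking values in $\Z_2$. Multiplying two such matrices shows that $\chi=y\bmod2$ and $\chi'=z\bmod 2$ are homomorphisms. It also shows that
$$x(hh')\equiv x(h)+x(h')+\chi(h)\chi'(h')\pmod 2,$$
so the cup product is a coboundary. Finally, $\det(1-\rho(h))=4x(h)t(h)-2y(h)z(h)$.\qed

\textbf{Proof} (of Theorem \ref{unif}): We first bound the prime exponents that can occur. Suppose that $\phi(a_n,b_n)$ is a $p_n$-th power, where $a_n,b_n$ are coprime, $d\mid a_n+b_n$ and $p_n\to\infty$. By Proposition \ref{fact} we have $e=0$, and all the valuations of $f_1$ and $f_2$ are divisible by $p_n$. By Proposition \ref{red}, we may apply Proposition \ref{limit} to the curves $F(a_n,b_n)$, and the level $\N$ is supported above $2$. So the character $\chi$ of Lemma \ref{prod} is $[s]$ for some $s$ of even valuation at every odd prime.

Since $d$ is a primitive root, $\dd=d\mathcal O_K$ is prime. The Hilbert symbol $(s,d)_v$ is trivial at the real places, because $d>0$. It is trivial above $2$, because $d$ is a square in $\Q_2$. It is trivial at the odd primes other than $\dd$, because both entries have even valuation. By the product formula it is trivial at $\dd$, where $d$ is a uniformizer. Hence $[s]_\dd=0$, and so $\nu(\Frob_\dd)=0$.

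On the other hand, Propositions \ref{limit}(ii), \ref{count} and \ref{fact}(iii) give
$$\nu(\Frob_\dd)=[\eta\pi]_\dd\,[-\eta\pi]_\dd .$$
An element of $\F_\dd^*$ is a square if and only if its norm to $\F_d$ is a square. The norms of $\eta\pi$ and $-\eta\pi$ belong to $\{r,-r\}$, and $\leg{\pm r}{d}=\leg dr=-1$. Therefore $\nu(\Frob_\dd)=1$, a contradiction.

So only finitely many primes $p$ can occur as exponents. The prime $2$ does not occur, since $\phi(a,b)\equiv ra^{r-1}$ is a non-residue modulo $d$. For each $p\geq 3$, a separable binary form of degree at least $4$ takes a $p$-th power value at only finitely many coprime pairs \cite[Theorem 1]{DG}. This proves the first assertion.

Now let $(a,b,c)$ be a primitive first case solution of $x^r+y^r=d\gamma z^n$. By Proposition \ref{fact}, $\phi(a,b)$ is prime to $(a+b)d\gamma$. Hence it is an $n$-th power, and $d\gamma$ divides $a+b\neq0$. The first assertion then bounds $|\gamma|$.\qed

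We turn to Theorem \ref{squares}, for which we use both curves. Assume that it is false. Then there is a sequence of solutions $(a_n,b_n,c_n)$, with exponents $p_n\to\infty$ and a common value of $e$, none of which satisfies its conclusion. In what follows $f_1$ and $f_2$ are formed from $(a_n,b_n)$.

By Corollary \ref{vals} and Proposition \ref{red}, we may apply Proposition \ref{limit} first to $E(a_n,b_n)$ and then to $F(a_n,b_n)$. On a common subsequence we obtain levels $\N_E$, $\N_F$, both supported on $2rC$, and functions $\nu_E$, $\nu_F$. For each $\q\nmid2rC$ and all $n$ large in terms of $\q$, Proposition \ref{count} gives
\begin{equation}\label{nus}
\nu_E(\Frob_\q)=[\pi f_1]_\q\,[-\pi]_\q,\qquad \nu_F(\Frob_\q)=[\eta f_1]_\q\,[-\eta f_2]_\q .
\end{equation}
Let $\Omega=G_K\setminus G_L$ be the set on which $[-\pi]$ equals $1$. It generates $G_K$. It contains $\tau$, all complex conjugations, and the Frobenius elements at inert primes.

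The curve $E$ shows that the residue symbols of the varying number $f_1$ are those of one fixed element of $K$.

\begin{pp}\label{Phi}
There is a totally positive $\Phi\in K^*$ which has even valuation at every inert prime and at every $\q\nmid 2rC$, and which has the following property. For each inert $\q\nmid2$ and all $n$ large in terms of $\q$,
$$[f_1]_\q=[\Phi]_\q .$$
\end{pp}
\textbf{Proof:} Write $\nu_E=\chi\chi'$ as in Lemma \ref{prod}. By (\ref{nus}) and the Chebotarev density theorem, $\nu_E$ vanishes on $G_L$. A group is never the union of two proper subgroups, so one of the two characters vanishes on $G_L$. By symmetry we may suppose that it is $\chi$. Then $\chi=0$ or $\chi=[-\pi]$.

If $\chi=0$, put $\Psi=1$. Otherwise choose $\Psi\in K^*$ with $\chi'=[\Psi]$. The relation $[-\pi]\cup[\Psi]=0$ then says that $\Psi$ is a norm from $L$. In both cases $\Psi$ is a norm from $L$, the character $[\Psi]$ is unramified outside $2rC$, and
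\begin{equation}\label{onOmega}
\nu_E(h)=[\Psi](h)\qquad\mbox{for all }h\in\Omega .
\end{equation}
Put $\Phi=\pi\Psi$. A norm from $L$ has even valuation at inert primes, so the assertions about valuations hold. Evaluating (\ref{onOmega}) at complex conjugations shows that $\Psi$ is totally positive, and hence so is $\Phi$.

Let $\q\nmid2$ be inert. If $\q\nmid C$, then (\ref{nus}) and (\ref{onOmega}) give $[\pi f_1]_\q=[\Psi]_\q$, as required.

Suppose instead that $\q$ lies above a prime $q\mid C$. By Corollary \ref{vals}(ii), $q$ divides $a_n+b_n$. The curve $E(a_n,b_n)$ is then multiplicative at $\q$, and for large $n$
$$v_\q(\Delta)\equiv2v_q(C)\not\equiv0\pmod{p_n}.$$
Thus $\q$ divides $\N_E$ exactly once. Proposition \ref{limit}(iii) and (\ref{onOmega}), applied to a Frobenius element at $\q$, give $[\Psi]_\q=0$. Therefore $[\Phi]_\q=[\pi]_\q$, and this equals $[f_1]_\q$ by Proposition \ref{fact}(iii).\qed

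So far $\Phi$ might have odd valuation at any prime factor of $C$ of odd order. The curve $F$ has good reduction at those which are odd and not congruent to $1$ modulo $r$, and this rules them out.

\begin{pp}\label{ram}
We have $v_\rr(\Phi)\equiv e\pmod 2$. Moreover, $v_\q(\Phi)$ is even for every $\q$ above a prime $q\notin S(C)\cup\{r\}$.
\end{pp}
\textbf{Proof:} Put $x=[\eta\Phi]$ and $y=[-\eta\,\sigma(\Phi)]$. For an inert $\q\nmid2rC$ and large $n$, Proposition \ref{Phi} gives $[f_1]_\q=[\Phi]_\q$ and
$$[f_2]_\q=[f_1]_{\sigma^{-1}\q}=[\Phi]_{\sigma^{-1}\q}=[\sigma(\Phi)]_\q .$$
By (\ref{nus}) and the Chebotarev density theorem,
\begin{equation}\label{glue}
\nu_F(h)=x(h)y(h)\qquad\mbox{for all }h\in\Omega .
\end{equation}

Since $\sigma$ fixes $\rr$, formula (\ref{tame}) gives
\begin{equation}\label{attau}
x(\tau)=y(\tau)=v_\rr(\Phi)\bmod2 .
\end{equation}
If $e=0$, then $\rr\nmid\N_F$ by Proposition \ref{red}(ii), so $\nu_F(\tau)=0$. If $e=1$, then $\nu_F(\tau)=1$ by Propositions \ref{red}(iii) and \ref{limit}(iv). Taking $h=\tau$ in (\ref{glue}) proves the first assertion.

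For the second, if $q=2$ then $\q$ is inert, by the definition of $S(C)$. In view of Proposition \ref{Phi} we may therefore assume that $q$ is odd and divides $C$. Then $q\not\equiv 1\pmod r$, so the curves $F(a_n,b_n)$ have good reduction at $\q$, and $\q\nmid2\N_F$.

Suppose that $v_\q(\Phi)$ is odd, and choose $\iota$ in an inertia group at $\q$ with $x(\iota)=1$. This element lies in $G_L$, and also in the kernel of the representation that defines $\nu_F$. For $h\in\Omega$ we thus have $h\iota\in\Omega$ and $\nu_F(h\iota)=\nu_F(h)$. By (\ref{glue}),
$$(x(h)+1)(y(h)+y(\iota))=x(h)y(h)\qquad\mbox{for all }h\in\Omega .$$
There are two possibilities.
\begin{itemize}
\item[(1)] If $y(\iota)=0$, then $y$ vanishes on $\Omega$, and hence on $G_K$. This is impossible, because $\sigma(\Phi)$ has odd valuation at $\sigma\q$.
\item[(2)] If $y(\iota)=1$, then $x+y=1$ on $\Omega$. At $h=\tau$ this contradicts (\ref{attau}).
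\end{itemize}
So $v_\q(\Phi)$ is even.\qed

\textbf{Proof} (of Theorem \ref{squares}): The primes above $T$ are inert. After multiplying $\Phi$ by a square, we may therefore suppose that it is a unit at all of them. Since $\Phi$ is totally positive, Proposition \ref{ram} gives
$$N_{K/\Q}(\Phi)\in r^em\,\Q^{*2},$$
where $m$ is a product of distinct primes of $S(C)$.

Let $q\in T$, and let $s\in K^*$ be a unit at the primes above $q$. As $q$ is unramified in $K$, the reduction of $N_{K/\Q}(s)$ modulo $q$ is the product of the norms of the reductions of $s$ from the fields $\F_\q$. Hence
$$\leg{N_{K/\Q}(s)}{q}=\prod_{\q\mid q}(-1)^{[s]_\q}.$$
We apply this to $s=f_1$ and to $s=\Phi$. As $T$ is finite, Proposition \ref{Phi} shows that for all large $n$
$$\leg{\phi(a_n,b_n)}{q}=\leg{N_{K/\Q}(\Phi)}{q}=\leg{r^em}{q}\qquad\mbox{for all }q\in T.$$
This contradicts the choice of the sequence.\qed

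\textbf{Proof} (of Theorem \ref{main}): Let $(a,b,c)$ be a non-trivial primitive solution of the equation in question, with $p$ large.

(I) Let $d$ be an adapted divisor of $C$, and suppose that $e=0$. Theorem \ref{squares}, with $T$ the set of prime factors of $d$, gives
$$\leg{\phi(a,b)}{d}=\leg md=1 .$$
By Corollary \ref{vals}(ii), every prime of $T$ divides $a+b$. Proposition \ref{fact}(iii) then gives
$$\leg{\phi(a,b)}{d}=\leg{ra^{r-1}}{d}=\leg rd=-1,$$
a contradiction.

(II) Suppose that $e=1$. We claim that $q\nmid a+b$ if $p$ is large. Otherwise there would be a sequence of solutions with $p_n\to\infty$ for which $E(a_n,b_n)$ is multiplicative above $q$. Since $q\nmid 2rC$, this would contradict Proposition \ref{limit}(ii).

Because $q-1\mid r-1$, we have $a^r+b^r\equiv a+b\pmod q$, and so $\phi(a,b)\equiv1\pmod q$. But Theorem \ref{squares} with $T=\{q\}$ gives
$$\leg{\phi(a,b)}{q}=\leg{rm}{q}=-1,$$
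a contradiction.

(III) The triple $(a^k,b^k,c)$ is a non-trivial primitive solution of (\ref{eq}). Every $k$-th power in $\F_r^*$ has odd order, so $-1$ is not a $k$-th power and $r\nmid a^k+b^k$. The triple is therefore a first case solution, and part (I) excludes it.\qed

\end{document}
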